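\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\In}{In}

\title{Nearly EFX Allocations Exist\\ on All Large Sparse Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is a central open problem of fair division whether indivisible resources can always be allocated to agents with additive preferences so that the outcome is envy-free up to any good (EFX). The problem remains open when agents compare themselves only with their neighbors in a social network, even if the network is a path. The known approximation guarantees do not exceed $1/\sqrt2$.

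We show that on large sparse networks the achievable guarantee tends to one. Fix $\eps>0$ and $\Delta$. On every sufficiently large directed network of out-degree at most~$\Delta$, for all additive preferences and any number of resources, there is a \emph{complete} allocation that is $(1-\eps)$-EFX along every arc, and it can be found in polynomial time. The in-degrees are unrestricted, and for $n$ agents the out-degree may grow like $2^{(\log n)^{0.49}}$.

If the number of resources per agent is bounded, then we also obtain exact EFX along all edges: on large planar networks of bounded degree for additive preferences, and on long paths and cycles for arbitrary monotonic preferences. The latter statement is known to be false for complete networks.
\end{abstract}

\section{Introduction}

People judge their share mostly against the shares of a few others, such as colleagues, neighbors, or public figures whom they follow. An organization with thousands of members therefore has to get only a small fraction of all pairwise comparisons right. One would hope that this makes it possible to promise a higher standard of fairness than in a society where everybody watches everybody.

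For envy-freeness itself this hope is in vain, since two neighbors competing for a single resource already rule out any guarantee. The natural candidate is \emph{envy-freeness up to any good} (EFX). Here an agent may prefer another agent's bundle, but the preference has to vanish whichever single resource is removed from that bundle.

To see what locality offers, consider a library with four branches along a road. Each branch learns only what the adjacent branches receive. Suppose that ten identical reading devices are to be handed out. If all branches compared themselves with each other, then EFX would force an almost equal split. With local comparisons, the bundles may grow along the road, as shown in Table~\ref{tbl:example}.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
 & branch 1 & branch 2 & branch 3 & branch 4\\ \midrule
EFX between all branches & 2 & 2 & 3 & 3\\
EFX between adjacent branches & 1 & 2 & 3 & 4\\
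\end{tabular}
\caption{Two ways of distributing ten identical devices.}
\label{tbl:example}
\end{table}

If the branches also overlook differences of a few percent, then the bundles may grow geometrically with the distance. A large network thus has room for a few rich regions, where one more resource hardly matters, and for a few poor regions, where a single resource is a satisfactory bundle. We show that such regions can take in the resources that standard EFX procedures leave unallocated, even when the agents disagree arbitrarily about what is valuable.

\paragraph*{Related Work}
Our starting point is the work of Bredereck, Kaczmarczyk, and Niedermeier~\cite{BKN}, who studied complete allocations of indivisible resources that are envy-free along the arcs of a directed \emph{attention graph}. They showed that sparsity does not make this notion tractable. Deciding existence is NP-hard on cycles for identical preferences, and on graphs of out-degree two for identical $0/1$ preferences. Eiben et al.~\cite{EGHO} refined the parameterized picture. Local envy has also been studied for cake cutting~\cite{AKP,BQZ}, for house allocation~\cite{BCG}, and in combination with partial knowledge~\cite{ABC}.

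EFX is due to Caragiannis et al.~\cite{CKM}. Complete EFX allocations exist for two agents~\cite{PR} and for three agents with additive preferences~\cite{CGM}. The additive case is open from four agents on. For monotonic preferences, Akrami et al.~\cite{AMM} gave counterexamples for all $n\ge3$ agents and $m\ge n+5$ resources. For additive preferences and any number of agents, complete $0.618$-EFX allocations exist~\cite{AMN}. A recent preprint~\cite{HV} improves the factor to $0.647$ and, in a later version, announces $1/\sqrt2$. Factors close to one are known if some resources may stay unallocated: fewer than $n$ for exact EFX~\cite{CKMS}, and sublinearly many for $(1-\eps)$-EFX~\cite{CGMMM,Siv}.

The closest work is that of Payan, Sengupta, and Viswanathan~\cite{PSV}, who introduced EFX along the edges of an undirected network. They proved existence for stars, for the path on four vertices, and for generalizations in which the agents of a vertex cover have identical preferences, preferences of two types, or a common ranking. For lexicographic preferences over goods and chores, they exploited a pair of distant agents. They left longer paths open and gave experimental evidence for existence. To our knowledge, no guarantee better than the one for complete networks was known for paths with unrestricted additive preferences. A different line of research on ``EFX in graphs''~\cite{CFKS} uses a graph to restrict who values which resource, and it keeps all comparisons.

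We borrow three standard tools. Letting agents exchange their bundles for small envied subsets of the unallocated resources, and requiring a multiplicative gain to bound the running time, follows Chaudhury et al.~\cite{CKMS}. Adding resources to unenvied bundles goes back to Lipton et al.~\cite{LMMS}. Our last step uses the rounding theorem of Lenstra, Shmoys, and Tardos~\cite{LST}.

\paragraph*{Our Contributions}
Our main result, Theorem~\ref{thm:main}, says that on networks of small out-degree the loss with respect to EFX vanishes as the network grows. Every resource is allocated, and the guarantee holds on every arc. We assume nothing about the number of resources, the similarity of the preferences, or the in-degrees. In particular, the theorem covers expanders and networks in which a few agents are followed by everybody. The allocation is also $(1-\eps)$-EFX in the classical, global sense among all but $\eps n$ of the agents.

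We complement this with two results on exact EFX for a bounded number of resources per agent (Theorems~\ref{thm:paths} and~\ref{thm:planar}). In this regime, they answer the question of Payan et al.\ for long paths. Together with the counterexamples of Akrami et al., they show that locality can restore the existence of EFX allocations. We do not settle exact EFX for arbitrarily many resources. Table~\ref{tbl:results} gives an overview.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
attention graph & preferences & \#resources & EFX factor & reference\\ \midrule
complete & additive & any & $1/\sqrt2$ & \cite{HV}\\
complete & monotonic & $n+5$ & no positive factor & \cite{AMM}\\
star, four-vertex path & monotonic & any & $1$ & \cite{PSV}\\ \midrule
out-degree $\Delta$ & additive & any & $1-O\bigl(\ln\Delta\sqrt{\ln\ln n/\ln n}\,\bigr)$ & Th.~\ref{thm:main}, Cor.~\ref{cor:rates}\\
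path, cycle, grid & additive & any & $1-n^{-\Omega(1)}$ & Cor.~\ref{cor:rates}\\
path, cycle & monotonic & $O(n)$ & $1$ & Th.~\ref{thm:paths}\\
planar, bounded degree & additive & $O(n)$ & $1$ & Th.~\ref{thm:planar}\\
\end{tabular}
\caption{Guarantees for complete allocations. The last four rows are new and hold for a sufficiently large number~$n$ of agents.}
\label{tbl:results}
\end{table}

\paragraph*{Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:model} states and discusses the problem. We prove the main result in Section~\ref{sec:main} and turn to exact EFX in Section~\ref{sec:exact}. Section~\ref{sec:conclusion} lists open questions.

\section{Basic Definitions}\label{sec:prelim}

We consider a set $\A$ of $n$ agents and a set $\R$ of $m$ indivisible resources. For $r\in S\subseteq\R$, we write $S-r$ for $S\setminus\{r\}$.

\begin{definition}
An \emph{attention graph} is a directed graph $\G=(\A,\E)$ without loops. If $(a,b)\in\E$, then $a$ \emph{watches}~$b$, and $a$ is a \emph{watcher} of~$b$. An undirected edge stands for two opposite arcs.
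\end{definition}

By $\dist(a,b)$ we denote the length of a shortest directed path from $a$ to $b$, which is $\infty$ if there is none. Distances from or to a set are minima over its members, and they are $\infty$ for the empty set. We let
\[
 \In_\rho(x)=\{a\in\A:\dist(a,x)\le\rho\}
 \qquad\text{and}\qquad
 \beta(\rho)=\max_{a\in\A}\,\bigl|\{b\in\A:\dist(a,b)\le\rho\}\bigr|.
\]
If all out-degrees are at most $\Delta\ge2$, then $\beta(\rho)\le\Delta^{\rho+1}$.

\begin{definition}
An \emph{allocation} $\pi$ assigns pairwise disjoint \emph{bundles} $\pi(a)\subseteq\R$ to the agents. The unassigned resources form the \emph{pool}. The allocation is \emph{complete} if the pool is empty.
\end{definition}

\begin{definition}
Agent $a$ has a \emph{utility function} $u_a\colon2^\R\to\mathbb{Z}_{\ge0}$ with $u_a(\emptyset)=0$. It is \emph{monotonic} if $S\subseteq S'$ implies $u_a(S)\le u_a(S')$. It is \emph{additive} if $u_a(S)=\sum_{r\in S}u_a(r)$, where $u_a(r)=u_a(\{r\})$.
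\end{definition}

All utility functions in this paper are monotonic. In the additive case, the \emph{$k$ favorites} of an agent in a set $S$ are the $k$ resources of $S$ that it values most, or all of $S$ if $|S|\le k$. Ties are broken by a fixed order of~$\R$.

\begin{definition}
Let $0<\alpha\le1$. An allocation $\pi$ is \emph{$\alpha$-EFX for the pair $(a,b)$} if
\[
 u_a(\pi(a))\ \ge\ \alpha\cdot u_a(\pi(b)-r)\qquad\text{for all } r\in\pi(b).
\]
It is \emph{$\alpha$-graph-EFX} if it is $\alpha$-EFX for every arc of~$\G$. For $\alpha=1$ we say \emph{graph-EFX}.
\end{definition}

This is the strong version of EFX, in which the removed resource may be worthless to~$a$.

\section{Model and Discussion}\label{sec:model}

\subsection{Computational Problem}

We study the following search problem. In statements about running times, the utility functions are additive and are encoded in binary.

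\begin{quote}
\textsc{Complete $\alpha$-Graph-EFX Allocation}\\
\textbf{Input:} Agents $\A$, resources $\R$, utility functions $(u_a)_{a\in\A}$, and an attention graph~$\G$.\\
\textbf{Task:} Find a complete $\alpha$-graph-EFX allocation.
\end{quote}

We ask for which graphs and which $\alpha$ the task is solvable \emph{for all} preferences.

\subsection{Discussion}

\paragraph*{Completeness.}
The empty allocation is graph-EFX, and there is always an EFX allocation whose pool nobody envies~\cite{CKMS}. The difficulty lies in the last few resources. A single resource may be too small to serve as a bundle and too large to be added to one. This remains true for $(1-\eps)$-EFX and for arbitrarily many agents.

\paragraph*{Sparsity.}
We bound only the out-degree, which is one of the parameters studied in~\cite{BKN}. It expresses that an agent's attention is limited. The attention that an agent receives is unlimited.

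\subsection{Basic Observations}

The first observation is immediate from $u_a(\emptyset)=0$.

\begin{observation}\label{obs:single}
If $|\pi(b)|\le1$, then $\pi$ is $1$-EFX for every pair $(a,b)$. Hence, giving one resource of the pool to an agent with an empty bundle preserves $\alpha$-graph-EFX.
\end{observation}

Next, a bound on the out-degree implies that most agents can be reached quickly from only a few others.

\begin{observation}\label{obs:markov}
Let all out-degrees be at most $\Delta$. At most $n/6$ agents have more than $6\Delta$ watchers. For each $\rho$, at most $n/6$ agents $x$ satisfy $|\In_\rho(x)|>6\beta(\rho)$.
\end{observation}
\begin{proof}
There are at most $\Delta n$ arcs and at most $\beta(\rho)n$ pairs $(a,x)$ with $\dist(a,x)\le\rho$.
\end{proof}

Finally, a large number of agents does not help without sparsity. We use the padding construction of Akrami et al.~\cite{AMM}.

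\begin{observation}\label{obs:padding}
If every additive instance on the complete graph with $n$ agents has a complete $\alpha$-graph-EFX allocation, then so does every additive instance with $n'<n$ agents.
\end{observation}
\begin{proof}
Add $n-n'$ copies of an agent $a$ and $n-n'$ new resources. Each new resource is worth more than $u_a(\R)/\alpha$ to $a$ and its copies, and nothing to the others. Consider a solution. By symmetry, we may assume that $a$ holds no new resource. Then every new resource forms a bundle by itself, and the other $n'$ bundles partition~$\R$. Each original agent that holds one of these $n'$ bundles keeps it. Every other original agent has utility zero. It therefore values each of the $n'$ bundles at zero after any removal, and it is content with any bundle that is left.
\end{proof}

An instance has only finitely many allocations. Extending our main result to complete graphs would thus prove the existence of exact EFX allocations for all additive instances.

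\section{Finding Nearly Graph-EFX Allocations}\label{sec:main}

Throughout this section, the utility functions are additive.

\begin{theorem}\label{thm:main}
There is a constant $c_0$ such that the following holds for all $0<\eps\le1/2$ and all integers $\Delta\ge2$. Let $\G$ have out-degree at most $\Delta$, and let
\[
 n\ \ge\ \exp\bigl(c_0\,\eps^{-2}\ln(1/\eps)\ln^2\Delta\bigr).
\]
Then, for every set of resources and all additive utility functions, a complete $(1-\eps)$-graph-EFX allocation exists and can be computed in polynomial time. Moreover, this allocation is $(1-\eps)$-EFX for all pairs of agents outside a set of at most $\eps n$ agents.
\end{theorem}

We first describe the idea. Agents repeatedly exchange their bundles for better subsets of the pool. We steer this process so that the bundles of certain agents, the \emph{collectors}, stay almost unenvied by their watchers. In the end, the collectors share the pool. Most collectors are \emph{depots}. Together, they can absorb everything except for $O(\Delta/\eps)$ resources, whose identity we cannot predict.

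For these resources we prepare a few collectors, the \emph{primary peaks}, whose watchers are made rich at the very beginning. A primary peak can absorb any one resource outside a short list of \emph{critical} resources. This list is known in advance, so we can reserve a separate site of the network for each critical resource~$g$. If all watchers of the site can be made rich compared with $g$, then the site becomes a \emph{secondary peak}. Otherwise, some watcher finds $g$ valuable compared with almost everything else. We keep the agents watched by this \emph{claimant} so poor that it is content with $g$ alone. Both the rich and the poor regions are created by limits on the bundles that change slowly along the arcs.

\subsection{Preparing the Network}

Let $\delta=1/\lceil10/\eps\rceil$. Thus $1/\delta$ is an integer and $\delta\le\eps/10$. We define
\begin{align*}
 K&=\delta^{-2}, & y&=12\Delta/\delta, & \rho_1&=\lceil\delta^{-1}\ln K\rceil+1,\\
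 M&=6K\beta(\rho_1), & L_1&=yM+K, & z&=6\Delta yL_1,\\
 L_2&=(y+z)M+K, & \Lambda&=384\Delta^2z/\delta^3, & \rho_2&=\lceil\delta^{-1}\ln\Lambda\rceil+2.
\end{align*}
Here $y$ will be the number of primary peaks, $z$ bounds the number of critical resources, and $M$ bounds the number of resources spent on one peak. Note that $K,y,M\le z\le\Lambda$, that $L_2\le3z^2$, and that $\rho_2>\rho_1$. The only assumption on $n$ that we need is
\begin{equation}\label{eq:n}
 n\ \ge\ \Lambda^3\beta(\rho_2)^2 .
\end{equation}
From $\beta(\rho)\le\Delta^{\rho+1}$ we get $\ln\Lambda=O(\delta^{-1}\ln(1/\delta)\ln\Delta)$ and $\ln\beta(\rho_2)=O(\delta^{-2}\ln(1/\delta)\ln^2\Delta)$. So the hypothesis of Theorem~\ref{thm:main} implies~\eqref{eq:n} if $c_0$ is large enough.

\paragraph*{Sites.}
Call an agent $x$ \emph{quiet} if it has at most $6\Delta$ watchers and $|\In_{\rho_j}(x)|\le6\beta(\rho_j)$ for $j=1,2$. By Observation~\ref{obs:markov}, at least $n/2$ agents are quiet. If $x$ is quiet, then $\In_{\rho_2}(x)$ intersects $\In_{\rho_2}(x')$ for at most $6\beta(\rho_2)^2$ agents~$x'$. Since $6(y+z)\beta(\rho_2)^2\le n/2$, we can greedily choose $y+z$ quiet agents $x$ whose sets $\In_{\rho_2}(x)$ are pairwise disjoint. These are the \emph{sites}. The first $y$ of them are the \emph{primary peaks}.

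A resource is \emph{critical} if it is among the $L_1$ favorites in $\R$ of some watcher of a primary peak. There are at most $6\Delta yL_1=z$ critical resources. We assign to each critical resource $g$ its own site $x_g$ among the remaining $z$ sites.

\paragraph*{Secondary Peaks and Claimants.}
For an agent $a$, let $T_a$ be the set of its $L_2$ favorites in~$\R$. Let $\mu_a$ be the largest value $u_a(r)$ with $r\notin T_a$, or zero if $T_a=\R$. Define
\[
 s_a=\max\bigl\{K\mu_a,\ u_a(\R\setminus T_a)/n\bigr\}.
\]
Consider a critical resource $g$. If $u_w(g)\le\delta s_w$ for every watcher $w$ of $x_g$, then $x_g$ is a \emph{secondary peak}. Otherwise, we call $g$ \emph{precious}, and we choose a watcher $c_g$ of $x_g$ with
\begin{equation}\label{eq:claimant}
 u_{c_g}(g)>\delta s_{c_g}
\end{equation}
as the \emph{claimant} of~$g$. Different precious resources have different claimants. Let $C$ be the set of claimants, and let $Z=\bigcup_{c\in C}T_c$. Every resource $r\notin Z$ gets the \emph{price}
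\[
 q(r)=\max\bigl\{u_{c_g}(r)/u_{c_g}(g):g\text{ precious}\bigr\},
\]
which is zero if there is no precious resource. The price of a set is the sum of the prices of its members. By~\eqref{eq:claimant}, we have $\mu_{c_g}/u_{c_g}(g)\le1/(\delta K)=\delta$ and $u_{c_g}(\R\setminus Z)/u_{c_g}(g)\le n/\delta$. Hence
\begin{equation}\label{eq:price}
 |Z|\le zL_2,\qquad q(r)\le\delta\ \text{ for all }r\notin Z,\qquad q(\R\setminus Z)\le zn/\delta .
\end{equation}

\paragraph*{Depots.}
A \emph{peak} is a primary or a secondary peak. Let $B$ be the set of all agents $a$ such that $\dist(a,x)\le\rho_2$ for some peak $x$, or $\dist(x,a)\le\rho_2$ for some peak or claimant~$x$. There are at most $y+z\le2z$ peaks and claimants in total, so
\[
 |B|\ \le\ 14z\beta(\rho_2)\ \le\ \delta n .
\]
Thus at least $n/4$ quiet agents lie outside $B$. Each of them is joined by an arc, in either direction, to at most $7\Delta$ agents. We can therefore greedily find at least $n/(32\Delta)$ of them with no arc between any two. From these we choose a set $D$ of $\lceil\delta n/(8\Delta)\rceil\le\delta n$ \emph{depots}.

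The \emph{collectors} are the peaks and the depots. The disjointness of the sets $\In_{\rho_2}(x)$ of the sites and the choice of $D$ give the following.

\begin{observation}\label{obs:far}
No collector watches a collector. Moreover,
\begin{enumerate}[label=(\alph*),nosep]
\item $\dist(x',x)>\rho_2$ for every peak $x$ and every collector $x'\ne x$, and
\item $\dist(c,x)>\rho_2$ for every claimant $c$ and every collector $x$.
\end{enumerate}
\end{observation}

\subsection{Passing Bundles Along Arcs}

Given the current allocation $\pi$, we write $t_a=u_a(\pi(a))$. Agent $a$ \emph{desires} a set $S$ if $u_a(S)>(1+\delta)t_a$.

The algorithm has three phases. Each phase assigns a \emph{height} $h(a)$ to every agent, declares some sets \emph{admissible} for each agent, and uses a graph $\HH$ of comparisons.

\paragraph*{Phases 1 and 2.}
Let $X_1$ be the set of primary peaks, and let $X_2$ be the set of all peaks. In Phase $j\in\{1,2\}$,
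\[
 h(a)=K(1-\delta)^{\max\{0,\ \dist(a,X_j)-1\}},
\]
which is zero if the distance is infinite. A set $S$ is admissible for $a$ if $|S|\le h(a)$. We let $\HH=\G$. The peaks in $X_j$ and their watchers have height~$K$. If $\dist(a,X_j)>\rho_1$, then $h(a)\le Ke^{-\delta\rho_1}<1$, so only the empty set is admissible for~$a$.

\paragraph*{Phase 3.}
Here
\[
 h(a)=\min\bigl\{\Lambda,\ (1-\delta)^{-\max\{0,\ \dist(C,a)-1\}}\bigr\},
\]
which is $\Lambda$ if the distance is infinite. A set $S$ is admissible for $a$ if
\[
 |S|\le h(a)\qquad\text{or}\qquad \bigl(S\cap Z=\emptyset\ \text{ and }\ q(S)\le h(a)\bigr).
\]
The claimants and the agents they watch have height~$1$. We call the agents of height $\Lambda$ \emph{free}. Every agent $a$ with $\dist(C,a)\ge\rho_2$ is free. By Observation~\ref{obs:far}(b), this includes all watchers of collectors.

During Phase~3, a claimant may \emph{retire}, as described below. We obtain $\HH$ from $\G$ by adding arcs from every free agent to all other agents and deleting the arcs that leave retired claimants.

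\medskip
In all three phases, the triangle inequality for distances and the maximality of $\Lambda$ give
\begin{equation}\label{eq:slope}
 h(a)\ge(1-\delta)h(b)\qquad\text{for every arc $(a,b)$ of }\HH .
\end{equation}
The next lemma uses this to show that an agent who objects to a bundle is allowed to take almost all of its value.

\begin{lemma}\label{lem:shrink}
Let $(a,b)$ be an arc of $\HH$, let $S$ be admissible for $b$, and let $r\in S$. One can compute in polynomial time a set $S'\subseteq S-r$ that is admissible for $a$ and satisfies $u_a(S')\ge(1-2\delta)u_a(S-r)$.
\end{lemma}
\begin{proof}
First, let $|S|\le h(b)$. Let $S'$ consist of the $\lceil(1-\delta)(|S|-1)\rceil$ favorites of $a$ in $S-r$. Then $u_a(S')\ge(1-\delta)u_a(S-r)$. As $1/\delta$ is an integer, rounding up $(1-\delta)(|S|-1)$ adds at most $1-\delta$. Hence $|S'|\le(1-\delta)|S|\le h(a)$ by~\eqref{eq:slope}.

Otherwise, we are in Phase~3, with $S\cap Z=\emptyset$, $q(S)\le h(b)$, and $h(b)\ge1$. Put all resources of $S-r$ of price zero into $S'$. Then add further resources $r'\in S-r$, in order of non-increasing ratio $u_a(r')/q(r')$, until $q(S')\ge(1-2\delta)q(S-r)$. The order guarantees $u_a(S')\ge(1-2\delta)u_a(S-r)$. By~\eqref{eq:price} and~\eqref{eq:slope},
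\[
 q(S')\le(1-2\delta)h(b)+\delta\le(1-\delta)h(b)\le h(a).\qedhere
\]
\end{proof}

Passing a bundle on to objecting agents eventually leads to an agent who can keep it.

\begin{lemma}\label{lem:offer}
Suppose that a watcher $w$ of a collector desires a set $S$ that is admissible for~$w$. One can compute in polynomial time a non-retired agent $b$ and a set $S^*\subseteq S$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item $b$ desires $S^*$, and $S^*$ is admissible for $b$;
\item $u_a(S^*-r)\le(1+5\delta)t_a$ for every arc $(a,b)$ of $\HH$ and every $r\in S^*$;
\item if $b$ is a collector, then no watcher of $b$ in $\G$ desires $S^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $(b,S^*)=(w,S)$. We maintain~(i).

If (ii) fails for an arc $(a,b)$ and a resource $r$, then we move to the pair $(a,S')$ given by Lemma~\ref{lem:shrink}. Agent $a$ is not retired because it has an outgoing arc in $\HH$. It desires $S'$ because $(1-2\delta)(1+5\delta)\ge1+\delta$.

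If (ii) holds but (iii) fails for a watcher $a$, then we move to $(a,S^*)$. Agent $a$ is not a claimant by Observation~\ref{obs:far}(b). In Phase~3, it is free, so $S^*$ is admissible for it. In Phase $j\in\{1,2\}$, the non-empty set $S^*$ is admissible for the collector $b$, so $b\in X_j$ by Observation~\ref{obs:far}(a). Then $h(a)=K$, and $S^*$ is again admissible for~$a$.

A move of the first kind shrinks the set. A move of the second kind leads to an agent that is not a collector, so two such moves cannot be consecutive. The procedure thus stops after at most $2|S|$ moves.
\end{proof}

To \emph{offer} a subset $S$ of the pool to $w$ means to apply Lemma~\ref{lem:offer}, to return the bundle of $b$ to the pool, and to give $S^*$ to~$b$.

\subsection{The Algorithm}

In Phase~3, we split the current pool $P$ into \emph{parcels}. Every resource of $P\cap Z$ is a parcel by itself. The resources of $P\setminus Z$ are packed in a fixed order, and a new parcel is started whenever the price would exceed $\Lambda$. All of these parcels except the last one have price more than $\Lambda-\delta\ge\Lambda/2$. Every parcel is admissible for every free agent. By~\eqref{eq:n} and~\eqref{eq:price}, the number $p$ of parcels satisfies
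\begin{equation}\label{eq:parcels}
 p\ \le\ zL_2+1+\frac{2zn}{\delta\Lambda}\ \le\ \frac{3zn}{\delta\Lambda}\ =\ \frac{\delta^2n}{128\Delta^2}.
\end{equation}

Starting from the empty allocation, we proceed as follows.

\begin{description}
\item[Phase $j=1,2$.] As long as some watcher $w$ of a peak in $X_j$ desires the set of its $K$ favorites in the pool, offer this set to~$w$.
\item[Phase 3.] Apply the following rules until neither is applicable.
\begin{enumerate}[nosep]
\item If a precious resource $g$ is in the pool, then $c_g$ returns its bundle to the pool, takes $\{g\}$, and retires.
\item If a watcher $w$ of a collector desires a parcel or the set of its $K$ favorites in the pool, then offer this set to~$w$.
\end{enumerate}
\end{description}

A retired claimant never changes its bundle again, so Rule~1 is applied at most $z$ times. Apart from retirements, no utility ever decreases. Every offer increases one utility from zero to a positive integer or by a factor of more than $1+\delta$. With $U=\max_au_a(\R)$, there are thus $O(n\delta^{-1}\ln(U+2))$ offers. Since $1/\delta\le n$, the three phases take polynomial time.

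From now on, $\pi$, $P$, and $t_a$ refer to the end of Phase~3. We first check that $\pi$ is fair.

\begin{lemma}\label{lem:fair}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item If $(a,b)\in\E$, then $u_a(\pi(b)-r)\le(1+5\delta)t_a$ for all $r\in\pi(b)$. The same holds if $a$ is free and $b$ is any agent that obtained its bundle in Phase~3.
\item If $w$ watches a collector $x$, then $u_w(\pi(x))\le(1+\delta)t_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that $a\ne b$ and $|\pi(b)|\ge2$, so $b$ obtained its bundle through an offer. If $a$ is not retired, then $(a,b)$ was an arc of $\HH$ at that moment. The inequality held then by Lemma~\ref{lem:offer}(ii), and the utility of $a$ has not decreased since.

Now let $a=c_g$ be retired. Then $a$ is not free, so $a$ watches $b$. By Observation~\ref{obs:far}(b), we have $\dist(b,X_2)\ge\rho_2>\rho_1$. Thus $b$ obtained its bundle in Phase~3, where its height is~$1$. As $|\pi(b)|\ge2$, the bundle avoids $Z$ and has price at most~$1$. By the definition of prices,
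\[
 u_a(\pi(b))\ \le\ q(\pi(b))\,u_a(g)\ \le\ u_a(g)\ =\ t_a .
\]

(b) Neither $x$ nor $w$ is a claimant. So the bundle of $x$ is empty or stems from an offer, and the utility of $w$ has never decreased. The claim follows from Lemma~\ref{lem:offer}(iii).
\end{proof}

\subsection{Emptying the Pool}

We now show that the collectors have room for the whole pool. We begin with the peaks.

\begin{lemma}\label{lem:peaks}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item If $w$ watches a primary peak and $r$ is not critical, then $u_w(r)\le\delta t_w$.
\item If $w$ watches a secondary peak $x_g$, then $u_w(g)\le4\delta t_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
At the end of Phase $j\in\{1,2\}$, only agents $a$ with $\dist(a,X_j)\le\rho_1$ hold resources, and each holds at most~$K$. Peaks are quiet, so at most $|X_j|M$ resources are allocated. Hence at least $K$ out of any $L_j$ resources are in the pool at that time. A watcher $w$ of a peak in $X_j$ does not desire any $K$ resources of that pool, and its utility does not decrease later. We conclude that
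\begin{equation}\label{eq:rich}
 K\,u_w(r)\le(1+\delta)t_w\qquad\text{whenever $r$ is not among the $L_j$ favorites of $w$ in $\R$.}
\end{equation}
For $j=1$, this gives~(a), because $(1+\delta)/K\le\delta$.

For (b), we use \eqref{eq:rich} with $j=2$. It gives $K\mu_w\le2t_w$ and $\mu_w\le\delta t_w$. We claim that $u_w(\pi(b)\setminus T_w)\le2t_w$ for every agent~$b$. If $b$ did not obtain its bundle in Phase~3, then it holds at most $K$ resources, and the value in question is at most $K\mu_w$. Otherwise, we may assume that there is a resource $r\in\pi(b)\setminus T_w$. Since $w$ is free, Lemma~\ref{lem:fair}(a) yields
\[
 u_w(\pi(b))=u_w(\pi(b)-r)+u_w(r)\le(1+5\delta)t_w+\mu_w\le2t_w .
\]
This proves the claim. Moreover, the pool consists of at most $n$ parcels, none of which $w$ desires. Summing over all bundles and parcels, we get $u_w(\R\setminus T_w)\le4nt_w$. Therefore $s_w\le4t_w$. By the definition of secondary peaks, $u_w(g)\le\delta s_w\le4\delta t_w$.
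\end{proof}

For the depots, we use the rounding theorem of Lenstra, Shmoys, and Tardos~\cite[Theorem~1]{LST} in the following form. Let every pair of a job and a machine have a non-negative rational cost. Suppose that the jobs can be assigned fractionally, using only pairs of cost at most $\tau$, so that every machine has total cost at most~$\tau'$. Then an integral assignment with total cost at most $\tau+\tau'$ on every machine can be computed in polynomial time.

\begin{lemma}\label{lem:depots}
In polynomial time, one can partition all but at most $y$ resources of $P$ into sets $(P_d)_{d\in D}$ such that $u_w(P_d)\le2\delta t_w$ for every depot $d$ and every watcher $w$ of~$d$.
\end{lemma}
\begin{proof}
A watcher $w$ of a depot desires no parcel, so $u_w(P)\le(1+\delta)p\,t_w$. In particular, watchers with $t_w=0$ value the pool at zero, and we ignore them. Define the \emph{cost} of $r\in P$ at a depot $d$ as the maximum of $u_w(r)/t_w$ over the remaining watchers $w$ of $d$, or zero if there are none. Depots are quiet, so the total cost of $P$ at any one depot is at most $6\Delta(1+\delta)p\le8\Delta p$.

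Call $r$ \emph{heavy} for $d$ if its cost at $d$ exceeds $\delta$. A watcher $w$ values at most $1/\delta$ resources of $P$ at more than $\delta t_w$. Otherwise, since $1/\delta+1\le K$, it would desire its $K$ favorites in~$P$. Hence at most $6\Delta/\delta$ resources are heavy for any one depot. By double counting, at most $12\Delta/\delta=y$ resources are heavy for more than half of the depots. We set these aside.

Spread each of the other resources evenly over the depots for which it is not heavy. A depot receives at most a $2/|D|$ fraction of each resource. By~\eqref{eq:parcels}, its total cost is at most
\[
 \frac{2}{|D|}\cdot8\Delta p\ \le\ \frac{16\Delta}{\delta n}\cdot8\Delta\cdot\frac{\delta^2n}{128\Delta^2}\ =\ \delta .
\]
The rounding theorem with $\tau=\tau'=\delta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run the three phases and compute the sets $P_d$ of Lemma~\ref{lem:depots}. Every depot $d$ adds $P_d$ to its bundle. At most $y$ resources remain. We give the non-critical ones to distinct primary peaks. A remaining critical resource $g$ is not precious, because Rule~1 is not applicable. So $x_g$ is a secondary peak, and we give $g$ to~$x_g$. The resulting allocation $\pi'$ is complete, and every agent $a$ has utility at least~$t_a$.

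Consider an arc $(a,b)$ of $\G$. If $b$ is not a collector, then $\pi'(b)=\pi(b)$, and Lemma~\ref{lem:fair}(a) applies. If $b$ is a collector, then the resources added to its bundle are worth at most $4\delta t_a$ to $a$, by Lemmas~\ref{lem:peaks} and~\ref{lem:depots}. Lemma~\ref{lem:fair}(b) then gives $u_a(\pi'(b))\le(1+5\delta)t_a$. In both cases,
\[
 u_a(\pi'(b)-r)\le(1+5\delta)\,u_a(\pi'(a))\qquad\text{for all }r\in\pi'(b).
\]
Since $1/(1+5\delta)\ge1-\eps$, the allocation $\pi'$ is $(1-\eps)$-graph-EFX.

Finally, let $a,b\notin B\cup D$. Then $a$ is free, $b$ is not a collector, and $b$ held nothing before Phase~3. So Lemma~\ref{lem:fair}(a) applies to the pair $(a,b)$ as well. The exceptional set $B\cup D$ has at most $2\delta n\le\eps n$ members.
\end{proof}

Solving for $\eps$ shows how fast the guarantee approaches exact EFX.

\begin{corollary}\label{cor:rates}
For additive utility functions, complete $(1-\eps)$-graph-EFX allocations exist and can be computed in polynomial time with
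\begin{enumerate}[label=(\alph*),nosep]
\item $\eps=O\bigl(\ln\Delta\,\sqrt{\ln\ln n/\ln n}\,\bigr)$ if the out-degree is at most $\Delta\ge2$, and
\item $\eps=O(n^{-\gamma})$ for some $\gamma=\gamma(d)>0$ if $\beta(\rho)\le(2\rho+1)^d$ for a fixed $d$ and all $\rho$,
\end{enumerate}
whenever these values of $\eps$ are at most $1/2$. Part~(b) covers paths, cycles, and grids of fixed dimension.
\end{corollary}
\begin{proof}
In (a), a sufficiently large constant factor makes $\eps$ satisfy the hypothesis of Theorem~\ref{thm:main}. In (b), the out-degree is constant, and the right-hand side of~\eqref{eq:n} is bounded by a polynomial in $1/\eps$. The proof used no other assumption on~$n$.
\end{proof}

\section{A Glimpse at Exact Graph-EFX}\label{sec:exact}

In this section, $\G$ is undirected, and there are at most $\kappa n$ resources for a fixed positive integer~$\kappa$. We remove the factor $1-\eps$ for networks that can be cut into small pieces by deleting few agents. Each piece receives resources on which the preferences of its agents are very regular.

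Fix positive integers $k$ and $\ell$. Fix also a set $W\subseteq\A$ such that every connected component of $\G-W$ has at most $\ell$ agents. We call these components \emph{tiles}. The \emph{depth} of an agent in a tile is $d(a)=\min\{k,\dist(a,W)\}$.

\begin{definition}
A sequence of $\ell k+3k^3$ distinct resources is \emph{uniform} for a tile if the following holds for every agent $a$ of the tile and all $i,j\in\{1,\dots,k\}$. The sign of $u_a(S)-u_a(S')$ is the same for all subsets $S$ and $S'$ of the sequence such that $|S|=i$, $|S'|=j$, and $S$ lies entirely before~$S'$.
\end{definition}

Ramsey's theorem~\cite{Ram} states that, if the subsets of a given size of a large enough set are colored with a given number of colors, then there is a set of any prescribed size on which the coloring is constant. We order the resources and apply the theorem once for each pair $(i,j)$, coloring each set of size $i+j$ by the signs for the agents of the tile. This yields a number $N=N(k,\ell)$ such that, for every tile, any $N$ resources contain a uniform sequence.

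Fix a tile and a uniform sequence. We write $i\succeq_a j$ if the sequence has subsets $S$ of size $i$ and $S'$ of size $j$, one entirely before the other, with $u_a(S)\ge u_a(S')$. By uniformity, the inequality then holds for all pairs of sets of these sizes in the same relative position. We say that the end of the sequence on the side of $S$ \emph{witnesses} the relation.

If $i\ge j$, then $i\succeq_a j$. To see this, take two sets of size $i$, one before the other, and shrink the less valuable one. The relation is also transitive. Given $i\succeq_a j\succeq_a j'$, take $i$ resources from the end witnessing $i\succeq_a j$. Then take $j$ resources from the end of the remainder witnessing $j\succeq_a j'$, and then any $j'$ further resources. The values of these three sets do not increase, and the third lies entirely on one side of the first.

Let $f(a)$ be the least $i\ge1$ with $i\succeq_a d(a)$. Then $f(a)\le d(a)$, and transitivity gives
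\begin{equation}\label{eq:minimal}
 i\not\succeq_a f(a)\qquad\text{for all }1\le i<f(a).
\end{equation}
We call $a$ a \emph{summit} if $f(a)\ge f(b)$ for every neighbor $b$ of $a$ in the tile.

\begin{lemma}\label{lem:tile}
Let $I$ be an independent set of summits. One can give $d(a)$ resources of the sequence to every $a\in I$ and $f(a)$ resources to every other agent $a$ of the tile so that $1$-EFX holds in both directions on all edges with an endpoint in the tile, provided that the agents of $W$ hold nothing.
\end{lemma}
\begin{proof}
The agents outside $I$ choose first, in order of non-decreasing $f$. Agent $a$ takes $f(a)$ resources from the end of the remaining sequence that witnesses $f(a)\succeq_a d(a)$. Afterwards, every $a\in I$ takes any $d(a)$ remaining resources. At least $k$ resources are never taken.

Let $a$ and $b$ be adjacent agents of the tile, where $a$ chooses before $b$. Then $a\notin I$ and $f(a)\le f(b)$. For $r\in\pi(b)$, the set $\pi(b)-r$ has at most $d(b)-1\le d(a)$ elements. We extend it to size $d(a)$ by resources that are never taken. By the choice of $a$'s end, the extended set is worth at most $u_a(\pi(a))$ to~$a$. By monotonicity, so is $\pi(b)-r$.

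Conversely, for $r\in\pi(a)$, the set $\pi(a)-r$ has fewer than $f(b)$ elements and lies entirely on one side of $\pi(b)$. If it is not empty, then by~\eqref{eq:minimal} it is worth less to $b$ than any $f(b)$ resources of~$\pi(b)$.

Finally, an agent of the tile that is adjacent to $W$ has depth~$1$ and receives a single resource. So Observation~\ref{obs:single} covers the edges between the tile and~$W$.
\end{proof}

The \emph{capacity} of a tile is the largest number $v$ such that, for every uniform sequence, Lemma~\ref{lem:tile} allocates at least $v$ resources for some choice of~$I$. It is infinite if there is no uniform sequence.

\begin{lemma}\label{lem:fill}
If $|W|\ge N$ and the capacities of the tiles add up to at least $m$, then a complete graph-EFX allocation exists.
\end{lemma}
\begin{proof}
As long as at least $N$ resources remain, we take an untreated tile, find a uniform sequence among the remaining resources, and allocate at least the capacity of the tile. An untreated tile exists, since otherwise no resource would remain. In the end, fewer than $N$ resources are left. We give them to distinct agents of $W$ and apply Observation~\ref{obs:single}.
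\end{proof}

It remains to find tiles of large capacity. On a path, either there are many summits or $f$ takes large values.

\begin{theorem}\label{thm:paths}
For every $\kappa$ there is an $n_0$ such that the following holds. If $\G$ is an undirected path or cycle with $n\ge n_0$ agents, there are at most $\kappa n$ resources, and the utility functions are monotonic, then a complete graph-EFX allocation exists.
\end{theorem}
\begin{proof}
It suffices to consider the cycle on the agents $1,\dots,n$. Let $c=8\kappa$, $k=6c^2$, and $\ell=4k-1$. Let $W$ consist of the multiples of $4k$ and of all agents after the last such multiple. There are $\lfloor n/(4k)\rfloor$ tiles. Each contains $2k+1$ consecutive agents of depth $k$, which we call its \emph{core}. We show that every tile has capacity at least~$ck$.

If the core contains at least $2c$ summits, then we let $I$ consist of $c$ pairwise non-adjacent ones. They receive $ck$ resources.

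Otherwise, the summits split the rest of the core into at most $2c$ segments. Every agent in a segment has a neighbor with a strictly larger value of $f$. So, along a segment, $f$ strictly decreases up to the first step at which it does not decrease, and it strictly increases in all later steps. Hence $f$ takes each value at most twice per segment. It follows that at most $2c+4c^2\le k$ agents of the core satisfy $f(a)\le c$. At least $k$ agents of the core thus have $f(a)>c$, and $I=\emptyset$ allocates at least $ck$ resources.

For large $n$, we have $|W|\ge N$ and $ck\lfloor n/(4k)\rfloor\ge\kappa n$, so Lemma~\ref{lem:fill} applies.
\end{proof}

By~\cite{AMM}, Theorem~\ref{thm:paths} fails for complete graphs already for $\kappa=2$. For additive preferences, the function $f$ is much simpler, and we can go beyond paths.

\begin{theorem}\label{thm:planar}
For every $\kappa$ and $\Delta\ge2$ there is an $n_0$ such that the following holds. If $\G$ is an undirected planar graph of maximum degree at most $\Delta$ with $n\ge n_0$ agents, there are at most $\kappa n$ resources, and the utility functions are additive, then a complete graph-EFX allocation exists.
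\end{theorem}
\begin{proof}
Let $k=2\kappa(\Delta+1)$ and $\gamma=\Delta^{-k-1}/2$. Lipton and Tarjan~\cite{LT} showed that there is an $\ell=\ell(\gamma)$ such that every planar graph on $n$ vertices has a set $W$ of at most $\gamma n$ vertices whose removal leaves components of at most $\ell$ vertices. We enlarge $W$ to size $\lfloor\gamma n\rfloor$, which is at least $N$ for large~$n$.

We first show that $f(a)\in\{1,d(a)\}$. Let $i=f(a)<d(a)$. Then $i\succeq_a i+1$, and by symmetry we assume that the beginning of the sequence witnesses this. Let $v_1,v_2,\dots$ be $a$'s values along the sequence. They are monotone by uniformity. They cannot be strictly increasing, since $i$ resources are worth at least as much as $i+1$ later ones. So they are non-increasing. Comparing $i$ consecutive resources with the next $i+1$ gives $i\,v_j\ge(i+1)v_{j+2i}$, and hence $v_{j+2k}\le v_j\cdot k/(k+1)$. Applying this $k^2$ times yields
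\[
 v_{1+2k^3}\ \le\ 2^{-k}v_1\ \le\ v_1/k .
\]
The first resource is thus worth at least as much as the last $k$ resources together. So $1\succeq_a k$, and $f(a)=1$.

Call an agent \emph{deep} if its distance to $W$ exceeds $k$. At most $|W|\Delta^{k+1}\le n/2$ agents are not deep. A deep agent and all its neighbors lie in one tile and have depth~$k$. In each tile, let $I$ be a maximal independent set of deep summits.

Consider a deep agent $a$. If $a$ or one of its neighbors has $f$-value $k$, then that agent receives $k$ resources. Otherwise, all these $f$-values are $1$, and $a$ is a summit. Then $a$ or one of its neighbors belongs to $I$ and receives $k$ resources. Each recipient is counted in this way for at most $\Delta+1$ deep agents. A tile with $j$ deep agents therefore has capacity at least $jk/(\Delta+1)=2\kappa j$. The capacities add up to at least $\kappa n$, and Lemma~\ref{lem:fill} applies.
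\end{proof}

\section{Conclusion}\label{sec:conclusion}

A small out-degree does not make envy-free allocations easy to find~\cite{BKN}. For EFX, we showed that it is a strong assumption: in a large network it guarantees complete allocations that come arbitrarily close to EFX along every arc, and these can be computed in polynomial time. By Observation~\ref{obs:padding}, the same statement without any sparsity assumption would settle the EFX problem for additive preferences.

Our results are asymptotic. The required number of agents is far too large for direct use, and we made no attempt to optimize it. Three questions seem the most interesting to us. First, does exact graph-EFX hold on large networks of bounded degree for any number of resources? This is open even for paths. Our proof uses the tolerance $\eps$ both to let the heights change geometrically and to add resources to the collectors. Second, does Theorem~\ref{thm:main} extend to out-degree $n^{o(1)}$, or to all undirected networks of large diameter? Third, does it extend to submodular preferences? There, factors close to one are impossible on complete graphs~\cite{AMM}, so any such guarantee would be due to the network.

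\begin{thebibliography}{99}\small

\bibitem{AKP} R.~Abebe, J.~Kleinberg, and D.~C. Parkes. Fair division via social comparison. In \emph{Proceedings of AAMAS}, 2017.

\bibitem{AMM} H.~Akrami, S.~Mackenzie, A.~Mayorov, K.~Mehlhorn, S.~Srinivas, M.~Suzuki, and C.~Weidenbach. EFX need not exist. arXiv:2604.18216, 2026.

\bibitem{AMN} G.~Amanatidis, E.~Markakis, and A.~Ntokos. Multiple birds with one stone: Beating $1/2$ for EFX and GMMS via envy cycle elimination. \emph{Theoretical Computer Science}, 841:94--109, 2020.

\bibitem{ABC} H.~Aziz, S.~Bouveret, I.~Caragiannis, I.~Giagkousi, and J.~Lang. Knowledge, fairness, and social constraints. In \emph{Proceedings of AAAI}, 2018.

\bibitem{BQZ} X.~Bei, Y.~Qiao, and S.~Zhang. Networked fairness in cake cutting. In \emph{Proceedings of IJCAI}, 2017.

\bibitem{BCG} A.~Beynier, Y.~Chevaleyre, L.~Gourv\`es, A.~Harutyunyan, J.~Lesca, N.~Maudet, and A.~Wilczynski. Local envy-freeness in house allocation problems. \emph{Autonomous Agents and Multi-Agent Systems}, 33(5), 2019.

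\bibitem{BKN} R.~Bredereck, A.~Kaczmarczyk, and R.~Niedermeier. Envy-free allocations respecting social networks. arXiv:2011.11596, 2020.

\bibitem{CKM} I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem{CGM} B.~R. Chaudhury, J.~Garg, and K.~Mehlhorn. EFX exists for three agents. \emph{Journal of the ACM}, 71(1), 2024.

\bibitem{CGMMM} B.~R. Chaudhury, J.~Garg, K.~Mehlhorn, R.~Mehta, and P.~Misra. Improving EFX guarantees through rainbow cycle number. In \emph{Proceedings of EC}, 2021.

\bibitem{CKMS} B.~R. Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa. A little charity guarantees almost envy-freeness. \emph{SIAM Journal on Computing}, 50(4):1336--1358, 2021.

\bibitem{CFKS} G.~Christodoulou, A.~Fiat, E.~Koutsoupias, and A.~Sgouritsa. Fair allocation in graphs. In \emph{Proceedings of EC}, 2023.

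\bibitem{EGHO} E.~Eiben, R.~Ganian, T.~Hamm, and S.~Ordyniak. Parameterized complexity of envy-free resource allocation in social networks. In \emph{Proceedings of AAAI}, pages 7135--7142, 2020.

\bibitem{LST} J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Mathematical Programming}, 46:259--271, 1990.

\bibitem{LMMS} R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi. On approximately fair allocations of indivisible goods. In \emph{Proceedings of EC}, 2004.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM Journal on Computing}, 9(3):615--627, 1980.

\bibitem{PSV} J.~Payan, R.~Sengupta, and V.~Viswanathan. Relaxations of envy-freeness over graphs. arXiv:2202.10946, 2022.

\bibitem{PR} B.~Plaut and T.~Roughgarden. Almost envy-freeness with general valuations. \emph{SIAM Journal on Discrete Mathematics}, 34(2):1039--1068, 2020.

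\bibitem{HV} V.~Prakash HV. $1/\sqrt2$-EFX allocations exist. arXiv:2611.41829, 2026. Also circulated as \emph{Complete $0.6477$-EFX allocations in strongly polynomial time}.

\bibitem{Ram} F.~P. Ramsey. On a problem of formal logic. \emph{Proceedings of the London Mathematical Society}, 30:264--286, 1930.

\bibitem{Siv} V.~Sivashankar. A linear bound on the rainbow cycle number and approximate EFX. arXiv:2607.27455, 2026.

\end{thebibliography}

\end{document}
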